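\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The theta divisor and the Chudnovsky-Chudnovsky interpolation method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Randriambololona's theorem on the bilinear
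complexity of the algebras $\F_{q^m}[t]/(t^l)$, including its symmetric
and constructive parts. The auxiliary divisors are found as follows.
\begin{itemize}
\item On a curve with many points, we solve the problem over the
algebraic closure, where a general choice works, and then replace the
points of the solution by rational points, one at a time. This takes the
place of the earlier estimates on Weierstrass order sequences.
\item On an arbitrary curve over a field with more than five elements,
we keep the original cardinality argument and base it on the sign of the
zeta function at $1/2$.
\end{itemize}
The first method applies to any multiple $sD$ of the unknown divisor,
in any characteristic. It therefore also bypasses the $s$-torsion of the
class group for $s\geq3$, a problem left open in Randriambololona's paper.
\end{abstract}

\tableofcontents

\section*{Introduction}

The bilinear complexity of a finite-dimensional $\F_q$-algebra is the
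least number of products of linear forms from which its multiplication
can be assembled. Chudnovsky and Chudnovsky \cite{ChCh} showed how to
bound it by means of a curve $X$ of genus $g$. One realizes the algebra
as the ring of functions on an effective divisor $Q$, lifts the two
factors to functions on $X$, and multiplies the lifts on another
effective divisor $G$, where products are cheap. For this it is enough
to have divisors $D_1,D_2$ of degree $\deg Q+g-1$ such that
\begin{equation}
\label{system}
\ell(D_1-Q)=\ell(D_2-Q)=\ell(D_1+D_2-G)=0.
\end{equation}
The resulting algorithm is symmetric if $D_1=D_2$.

By Riemann's inequality, \eqref{system} requires $\deg G\geq2\deg Q+g-1$.
The first attempts to reach this limit \cite{STV,Ballet} overlooked the
$2$-torsion of the class group, as Cascudo, Cramer and Xing
discovered (see \cite{CCX}). The main theorem of Randriambololona
\cite[Th.~5.2]{R} reaches it in each of three cases:
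\begin{enumerate}[a)]
\item $q>5$;
\item $|X(\F_q)|>2g$, with an explicit construction;
\item $|X(\F_q)|>5g$, with an explicit construction and with $D_1=D_2$.
\end{enumerate}
We reprove all of it, as Theorem~\ref{main} below.

\medskip

The known proof of b) and c), which is also the one in \cite{2DG} and in
the survey \cite[\S4]{BK}, starts from a divisor of low degree and adds
rational points to it. At each intermediate degree one has to show that
if $\ell(A)=0$, then few points $P$ have $\ell(A+P)>0$ or $\ell(A+2P)>0$.
These are Lemmas~6 and~9 of \cite{21sep}. The second one uses the first
to reduce to a pencil, proves that a certain differential is non-zero,
and then estimates its order at each point in four separate cases.

We start instead from a complete solution over $\overline{\F}_q$,
written in terms of $g$ geometric points, and let one of these points
move. Each condition in \eqref{system} then asks that a point moving on
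a curve in the Jacobian should avoid the theta divisor. This curve is
not contained in the theta divisor, \emph{because we started from a
solution}. So the number of bad positions is bounded by an intersection
number, and some rational point is an admissible position. After $g$
such moves the solution is rational. The constants in b) and c) appear as
\[
2g=(1^2+1^2)g,\qquad 5g=(1^2+2^2)g.
\]
This is the whole existence proof (Lemma~\ref{move} and
Proposition~\ref{grid}). It rests on two textbook facts about Jacobians,
and no question of separability arises in it. To make it constructive we
add one qualitative remark on general points (Lemma~\ref{general}). The
search then takes $3g$ computations of Riemann-Roch spaces in case b)
and $2g$ in case c), where \cite{R} allows $3g^2$ and $5g^2$.

\medskip

Several ingredients are borrowed. The translation of such systems into
the avoidance of subvarieties of the Jacobian is in the introduction of
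\cite{2DG}, following \cite{Xing}, where it is used for cardinality
arguments. Counting Weierstrass points by intersecting with the theta
divisor is classical. Changing one coordinate at a time is the usual way
to show that a non-zero polynomial cannot vanish on a large grid
\cite[Lemma~2.1]{Alon}. To our knowledge these ideas had not been
combined to solve \eqref{system}.

In the remaining parts we claim only economy. Section~\ref{s1} is the
interpolation argument of \cite{ChCh}, in the generality of
\cite[Th.~3.5]{R}, carried out directly on the curve. Case a) uses the
cardinality argument of \cite{R}. The estimate behind it, which \cite{R}
takes from Niederreiter and Xing \cite{NX}, is proved in
Section~\ref{s3} by a shortened form of their method. It needs no
functional equation and no separate treatment of genus $0$ and $1$.

\medskip

\emph{Conventions.} Throughout, $X$ is a smooth, projective,
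geometrically irreducible curve of genus $g$ over $\F_q$, and $\Xb$ is
the same curve over $\overline{\F}_q$. We write $L(D)$ for the
Riemann-Roch space of a divisor $D$, and $\ell(D)$ for its dimension,
which is unchanged by extension of the base field. Algebras are
associative, commutative and unital. We use the Riemann-Roch theorem
freely; the other standard results are stated where they are needed.

\section{Bilinear complexity and interpolation}
\label{s1}

\begin{definition}
A \emph{multiplication algorithm of length $N$} for a finite-dimensional
$\F_q$-algebra $\cA$ is an identity
\[
ab=\sum_{i=1}^N\phi_i(a)\psi_i(b)w_i\qquad(a,b\in\cA),
\]
where $\phi_i,\psi_i$ are linear forms and $w_i\in\cA$. It is
\emph{symmetric} if $\phi_i=\psi_i$ for all $i$. We write $\mu(\cA)$ and
$\mu^{\sym}(\cA)$ for the least length of an algorithm and of a
symmetric algorithm. For $\cA_q(m,l)=\F_{q^m}[t]/(t^l)$ these numbers
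are denoted $\mu_q(m,l)$ and $\mu_q^{\sym}(m,l)$.
\end{definition}

Fix a local parameter $t_P$ at each closed point $P$ of $X$. For an
effective divisor $E=\sum u_PP$ put $\cA_E=\prod_P\cO_{X,P}/(t_P^{u_P})$,
and for any divisor $D$ define
\[
\ev_{D,E}:L(D)\longrightarrow\cA_E,\qquad
f\longmapsto\bigl(t_P^{v_P(D)}f\bigr)_P.
\]
This map has kernel $L(D-E)$, and
$\ev_{D+D',E}(ff')=\ev_{D,E}(f)\ev_{D',E}(f')$.

\begin{lemma}
\label{local}
If $\deg P=d$, then $\cA_{uP}\simeq\cA_q(d,u)$.
\end{lemma}
\begin{proof}
Choose $e$ with $q^{de}\geq u$. The $\F_q$-algebra endomorphism
$a\mapsto a^{q^{de}}$ of $\cA_{uP}$ kills the maximal ideal and induces
the identity on the residue field. So it gives a section
$\F_{q^d}\to\cA_{uP}$ of the reduction map. Sending $t$ to $t_P$ extends
this to a surjection $\cA_q(d,u)\to\cA_{uP}$, and both sides have
dimension $du$.
\end{proof}

\begin{proposition}
\label{interp}
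Let $Q,G$ be effective divisors. Suppose that $\ev_{D_1,Q}$ and
$\ev_{D_2,Q}$ are surjective and that $\ev_{D_1+D_2,G}$ is injective.
Then any algorithm for $\cA_G$ yields, by linear algebra, an algorithm
of the same length for $\cA_Q$. If $D_1=D_2$, symmetry is preserved.

The hypotheses hold if $D_1-Q$ and $D_2-Q$ are non-special and
$\ell(D_1+D_2-G)=0$. In particular they hold if $D_1,D_2$ have degree
$\deg Q+g-1$ and satisfy \eqref{system}.
\end{proposition}
\begin{proof}
Choose linear right inverses $\sigma_i$ of $\ev_{D_i,Q}$, equal if
$D_1=D_2$, and a linear left inverse $\rho$ of $\ev_{D_1+D_2,G}$. Put
$\alpha_i=\ev_{D_i,G}\circ\,\sigma_i$ and
$\beta=\ev_{D_1+D_2,Q}\circ\,\rho$. For $a,b\in\cA_Q$ we have
$\rho(\alpha_1(a)\alpha_2(b))=\sigma_1(a)\sigma_2(b)$, hence
\[
ab=\beta\bigl(\alpha_1(a)\,\alpha_2(b)\bigr).
\]
It remains to expand the inner product by the algorithm for $\cA_G$.

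Finally, $\ev_{D_1+D_2,G}$ has kernel $L(D_1+D_2-G)$, and if $D_i-Q$ is
non-special then $\ev_{D_i,Q}$ has rank
$\ell(D_i)-\ell(D_i-Q)\geq\deg Q$.
\end{proof}

\section{Avoiding the theta divisor}
\label{s2}

Let $J$ be the Jacobian of $\Xb$. The choice of a base point identifies
the divisor classes of any given degree with $J$, and defines the
Abel-Jacobi map $\iota:\Xb\to J$. We use two standard facts, valid in
every characteristic.
\begin{itemize}
\item[(J1)] The effective classes of degree $g-1$ form a divisor
$\Theta\subset J$, and $\iota^*\cO(\Theta)$ has degree $g$
\cite[\S6]{Milne}. (For $g=0$, $\Theta$ is empty.)
\item[(J2)] For an integer $s\neq0$ and $b\in J$, the map
$y\mapsto b+sy$ of $J$ to itself is surjective, and pulling back by it
multiplies numerical classes of line bundles by $s^2$
\cite[\S\S6 and 8]{Mumford}.
\end{itemize}

\begin{lemma}
\label{move}
Let $s\geq1$, and let $B$ be a divisor of degree $g-1+s$ on $\Xb$. If
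$\ell(B-sx)=0$ for one point $x\in\Xb$, then this holds for all points
$x$ with at most $s^2g$ exceptions.
\end{lemma}
\begin{proof}
The map $x\mapsto[B-sx]$ has the form $x\mapsto b-s\iota(x)$. By
hypothesis its image is not contained in $\Theta$. So $\Theta$ pulls
back to an effective divisor on $\Xb$, whose support is the set of
exceptions. Its degree is $s^2g$, by (J1) and (J2).
\end{proof}

\begin{proposition}
\label{grid}
Let $T_1,\dots,T_r$ be divisors on $X$, and let $s_1,\dots,s_r\geq1$ and
$\delta$ be integers with $s_j\delta-\deg T_j\leq g-1$ for all $j$. Let
$\cS\subset X(\F_q)$ satisfy
\[
|\cS|>(s_1^2+\dots+s_r^2)\,g.
\]
Then there is a divisor $D$ of degree $\delta$, supported in $\cS$, with
$\ell(s_jD-T_j)=0$ for all~$j$.
\end{proposition}
\begin{proof}
Fix $x_0\in\cS$. Subtracting $x_0$ from $T_j$ only strengthens the
conclusion, so we may assume $s_j\delta-\deg T_j=g-1$ for all $j$. Call
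$(x_1,\dots,x_g)\in\Xb^{\,g}$ \emph{good} if the divisor
\[
D=(\delta+g)x_0-x_1-\dots-x_g
\]
satisfies $\ell(s_jD-T_j)=0$ for all $j$.

A good tuple exists. Indeed every class of degree $g$ is effective, so
by (J2) the map $\Xb^{\,g}\to J$ given by $[s_jD-T_j]$ is surjective.
The preimage of $\Theta$ is therefore a proper closed subset, and $r$
such subsets cannot cover the irreducible variety~$\Xb^{\,g}$.

Now take a good tuple and let one coordinate vary. By Lemma~\ref{move},
the $j$-th condition excludes at most $s_j^2g$ values. Hence:
\begin{equation}
\label{exchange}
\begin{minipage}{0.8\textwidth}
\emph{any coordinate of a good tuple can be replaced by some point of
$\cS$ in such a way that the tuple remains good.}
\end{minipage}
\end{equation}
Doing this for each coordinate in turn gives a good tuple in $\cS^g$.
\end{proof}

This is all that the inequalities in cases b) and c) require. For the
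constructive statements we must also recognize which sequences of
rational points can be completed to a good tuple. The following
classical remark provides the test.

\begin{lemma}
\label{general}
Let $s\in\{1,2\}$, and let $B$ be a divisor on $\Xb$ with
$\ell(B)\geq s$. Then $\ell(B-sx)=\ell(B)-s$ for all but finitely many
$x\in\Xb$.
\end{lemma}
\begin{proof}
We may assume $B\geq0$. Then $1\in L(B)$, which settles $s=1$. For $s=2$
take a non-constant $f\in L(B)$ of least degree. It is not a $p$-th
power, $p$ being the characteristic, since its root would lie in $L(B)$.
So $df\neq0$, and at almost all $x$ the functions $1$ and $f-f(x)$ have
orders $0$ and $1$.
\end{proof}

\begin{proposition}
\label{effective}
In Proposition~\ref{grid}, suppose that all $s_j\leq2$ and that the data
are given explicitly. Then $D$ can be found by computing $rg$
Riemann-Roch spaces and evaluating their bases, to order at most $2$, at
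points of $\cS$.
\end{proposition}
\begin{proof}
Keep the notation of that proof. Given $x_1,\dots,x_i\in\cS$, put
\[
B_{i,j}=s_j\bigl((\delta+g)x_0-x_1-\dots-x_i\bigr)-T_j,
\]
a divisor of degree $g-1+s_j(g-i)$. We claim that $x_1,\dots,x_i$ can be
completed to a good tuple if and only if
\begin{equation}
\label{test}
\ell(B_{i,j})=s_j(g-i)\quad\text{for all $j$.}
\end{equation}
The inequality $\geq$ always holds. A completion forces $\leq$, because
subtracting a point lowers $\ell$ by at most $1$. Conversely, if
\eqref{test} holds, we choose the remaining $g-i$ points successively
by Lemma~\ref{general}.

As good tuples exist, \eqref{test} holds for $i=0$. Suppose it holds for
some $i<g$. By the claim and \eqref{exchange}, some $x_{i+1}\in\cS$ makes
it hold for $i+1$. These are exactly the points $x\in\cS$ for which all
the evaluation maps $L(B_{i,j})\to\cA_{s_jx}$ are surjective. So we find
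one by computing the $r$ spaces $L(B_{i,j})$ and evaluating their bases.
After $g$ steps we have a good tuple in $\cS^g$.
\end{proof}

\begin{remark}
For $s_j\leq2$, which is all that Theorem~\ref{main} needs, one can also
do without (J1) and (J2). Since $\deg B_{0,j}\geq2g-1$, condition
\eqref{test} holds for $i=0$, so Lemma~\ref{general} supplies the first
good tuple. In Lemma~\ref{move} the hypothesis forces $\ell(B)=s$. For
$s=1$ the exceptions lie in the unique member of $|B|$, which has degree
$g$. For $s=2$ they are base points of $|B|$, or ramification points of
the associated map to $\PP^1$, of degree $d\leq g+1$. This map is
unramified at the given point, hence separable, and Hurwitz's formula
leaves at most $(g+1-d)+(2g-2+2d)\leq4g$ exceptions. This last count is
the one in \cite[\S1]{2DG}.
\end{remark}

\section{Counting effective divisors}
\label{s3}

Let $h$ be the class number of $X$ and $A_d$ the number of its effective
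divisors of degree $d$. We use F.~K.~Schmidt's theorem that there are
exactly $h$ classes in every degree, and Weil's theorem that the zeros
of the rational function $Z(z)=\sum_{d\geq0}A_dz^d$ have absolute value
$q^{-1/2}$ \cite[Ch.~V]{Stichtenoth}.

\begin{proposition}
\label{count}
Suppose $q>5$. Then $A_d<h/2$ for all $d\leq g-1$. Consequently, if
$T_1,T_2$ are divisors on $X$ and $\delta$ is an integer with
$\delta-\deg T_j\leq g-1$ for $j=1,2$, there is a divisor $D$ of degree
$\delta$ with $\ell(D-T_1)=\ell(D-T_2)=0$.
\end{proposition}
\begin{proof}
A class of degree $d$ and dimension $\ell$ contains $(q^\ell-1)/(q-1)$
effective divisors, and $\ell\geq d+1-g$ with equality for $d>2g-2$.
Therefore
\[
Z(z)=R(z)+h\sum_{d\geq g}\frac{q^{d+1-g}-1}{q-1}\,z^d
=R(z)+\frac{hz^g}{(1-z)(1-qz)},
\]
where $R$ is a polynomial with non-negative coefficients, that of $z^d$
being $A_d$ for $d<g$. The function $Z$ has no zero or pole on
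$[1/2,1)$ and tends to $-\infty$ at the right end. So $Z(1/2)<0$, which
gives, for $0\leq d\leq g-1$,
\[
A_d\leq2^{g-1}R(1/2)<\frac{2h}{q-2}<\frac h2.
\]
For $d<0$ we have $A_d=0$. Thus each of the two conditions on $D$
excludes fewer than half of the $h$ classes of degree $\delta$.
\end{proof}

\section{Randriambololona's bounds}
\label{s4}

\begin{theorem}
\label{main}
Let $m,l\geq1$, and suppose that $X$ has a closed point $Q_0$ of
degree~$m$. Let $G=\sum_iu_iP_i$ be an effective divisor, the $P_i$
being distinct closed points of degrees $d_i$, such that
\[
\deg G\geq2ml+g-1.
\]
\begin{enumerate}[a)]
\item If $q>5$, then $\mu_q(m,l)\leq\sum_i\mu_q(d_i,u_i)$.
\item If $|X(\F_q)|>2g$, then $\mu_q(m,l)\leq\sum_i\mu_q(d_i,u_i)$.
\item If $|X(\F_q)|>5g$, then
$\mu_q^{\sym}(m,l)\leq\sum_i\mu_q^{\sym}(d_i,u_i)$.
\end{enumerate}
In case b), suppose given $X$, $Q_0$, $G$, a set of $2g+1$ rational
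points, and algorithms of lengths $N_i$ for the $\cA_q(d_i,u_i)$. Then an
algorithm of length $\sum_iN_i$ for $\cA_q(m,l)$ can be constructed
explicitly, after a search that computes at most $3g$ Riemann-Roch
spaces. In case c) the same holds for symmetric algorithms, with $5g+1$
rational points and at most $2g$ Riemann-Roch spaces.
\end{theorem}
\begin{proof}
Put $Q=lQ_0$ and $\delta=ml+g-1$, so that
\[
\delta-\deg Q=g-1,\qquad 2\delta-\deg G\leq g-1.
\]
By Lemma~\ref{local}, $\cA_Q\simeq\cA_q(m,l)$ and
$\cA_G\simeq\prod_i\cA_q(d_i,u_i)$. Running algorithms for the factors
side by side gives an algorithm for $\cA_G$, symmetric if they all are.
So by Proposition~\ref{interp} it suffices to solve \eqref{system} with
$D_1,D_2$ of degree $\delta$.

In cases a) and b), first choose $D_1$ with $\ell(D_1-Q)=0$, and then
$D_2$ with
\[
\ell(D_2-Q)=\ell\bigl(D_2-(G-D_1)\bigr)=0.
\]
Both choices are possible by Proposition~\ref{count} in case a), and by
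Proposition~\ref{grid} with all $s_j=1$ in case b).

In case c), apply Proposition~\ref{grid} with $(s_1,T_1)=(1,Q)$ and
$(s_2,T_2)=(2,G)$, and take $D_1=D_2=D$.

By Proposition~\ref{effective}, the search computes $g+2g$ spaces in
case b) and $2g$ spaces in case c).
\end{proof}

\begin{remark}
The statement in \cite[Th.~5.2]{R} is phrased in terms of integers
$n_{d,u}$. It is recovered by letting $G$ contain $n_{d,u}$ points of
degree $d$ with multiplicity $u$, for each pair $(d,u)$.

Our counts refer to the search for $D_1$ and $D_2$, after which the
algorithm is written down in the spaces $L(D_i)$ and $L(D_1+D_2)$. In
fact these spaces, and all those used in the search, are cut out by
vanishing conditions inside $L((\deg G+3g-1)x_0)$. So one may also
compute this single space and do the rest by Gaussian elimination.
\end{remark}

\section{The asymptotic bound and higher torsion}
\label{s5}

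The bound announced by Shparlinski, Tsfasman and Vladut follows from
Theorem~\ref{main} as in \cite[Th.~6.4]{R}. We recall the deduction.

\begin{corollary}
If $q\geq9$ is a square, then
\[
\limsup_{n\to\infty}\frac{\mu_q(n,1)}{n}\leq
2\left(1+\frac1{\sqrt q-2}\right).
\]
If moreover $q\geq49$, the same bound holds for $\mu_q^{\sym}$.
\end{corollary}
\begin{proof}
By \cite[pp.~163--166]{STV} there are curves $X_k$ over $\F_q$, of genera
$g_k\to\infty$, with $g_{k+1}/g_k\to1$ and
$|X_k(\F_q)|/g_k\to\sqrt q-1$. Given $n$, take the first $k$ with
$|X_k(\F_q)|\geq2n+g_k-1$. Then $g_k=2n/(\sqrt q-2)+o(n)$. For large $n$
we have $2g_k+1\leq q^{(n-1)/2}(\sqrt q-1)$, which guarantees a closed
point of degree $n$ \cite[Cor.~V.2.10]{Stichtenoth}. Now apply
Theorem~\ref{main}.a) to a sum $G$ of $2n+g_k-1$ distinct rational
points. If $q\geq49$, then $\sqrt q-1>5$, and case c) applies for
large~$n$.
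\end{proof}

The case $r=1$ of Proposition~\ref{grid} gives, in addition:

\begin{corollary}
\label{higher}
Let $s\geq1$ and suppose $|X(\F_q)|>s^2g$. Then for every divisor $G$ on
$X$ there is a divisor $D$ of degree $\lfloor(\deg G+g-1)/s\rfloor$ with
$\ell(sD-G)=0$.
\end{corollary}

By Riemann's inequality no larger degree is possible. Such divisors are
the input to Xing's construction of frameproof codes \cite{Xing}. The
case $s=2$ is proved in \cite{21sep}. The case $s\geq3$ is raised in the
final remark of that paper and in the introduction of \cite{R}. The
obstacle was that in positive characteristic an intermediate divisor $A$
may have $\ell(A)=0$ and yet $\ell(A+sx)>0$ for every $x$. Starting from
a good tuple, we never meet such a divisor.

\begin{question}
For the same reason the test \eqref{test} is no longer sufficient when
$s\geq3$, so our proof of Corollary~\ref{higher} then gives existence
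only. For fixed $s\geq3$, can $D$ be found in deterministic polynomial
time?
\end{question}

\end{document}
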